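\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bL}{{\bm{L}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bc}{bar}

\begin{document}

\title[Coupled K\"ahler-Einstein Fano manifolds]{Fano manifolds admitting coupled K\"ahler-Einstein metrics}
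\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled K\"ahler-Einstein metrics depend on a decomposition of the first Chern class, and the known existence criteria treat one decomposition at a time.
In this paper we characterize the Fano manifolds which admit such a metric for some rational decomposition.
When the automorphism group is finite, the only obstruction is a single valuation which destabilizes all decompositions at once.
We also solve the coupled Calabi problem in dimension three: a general member admits a coupled K\"ahler-Einstein metric for exactly $81$ of the $105$ families of Fano threefolds.
Three of these families contain no K\"ahler-Einstein manifold.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A basic problem in K\"ahler geometry is to decide which Fano manifolds carry a canonical metric.
For K\"ahler-Einstein metrics the answer is K-polystability, by the work of Chen-Donaldson-Sun \cite{CDS} and Tian \cite{Tia}.
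Many Fano manifolds fail this condition, and Hultgren-Witt Nystr\"om \cite{HWN} proposed a more flexible equation.

Let $X$ be a Fano manifold of dimension $n$, and let $2\pi c_1(X)=\alpha_1+\cdots+\alpha_N$ be a decomposition into K\"ahler classes.
K\"ahler metrics $\omega_i\in\alpha_i$ form a {\it coupled K\"ahler-Einstein metric} if
$$\Ric(\omega_1)=\cdots=\Ric(\omega_N)=\omega_1+\cdots+\omega_N.$$
We say that $X$ admits a coupled K\"ahler-Einstein metric if this system has a solution for some $N$ and some decomposition.
In that case $\Aut(X)$ is reductive, and a Futaki type invariant of the decomposition vanishes \cite{HWN, FZ}.

Hultgren \cite{Hul} proved that the vanishing of this invariant is sufficient when $X$ is toric.
He found a fourfold with a coupled K\"ahler-Einstein metric and no K\"ahler-Einstein metric, and he asked for simpler examples.
Further examples, all of dimension at least four, are due to Delcroix-Hultgren \cite{DH}, Delcroix \cite{Del} and Yotsutani \cite{Yot}.
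Nakamura \cite{Nak} determined when a given solution deforms to a nearby decomposition.
For a fixed decomposition, algebraic existence criteria were obtained by Zhang \cite{Zha}, Fujita-Hashimoto \cite{FH} and Aoi-Nakamura \cite{AN}.

To recall the criterion we fix some notation.
A {\it rational decomposition} is a tuple $\bL=(L_i)_{i=1}^N$ of ample $\Q$-line bundles with $\sum_iL_i=-K_X$.
Let $\Val$ be the set of real valuations $v$ of $\C(X)/\C$ with finite log discrepancy $A(v)$, including the trivial valuation. Put
$$\beta_\bL(v)=A(v)-\sum_{i=1}^NS_{L_i}(v),\qquad S_L(v)=\frac{1}{L^n}\int_0^\infty\vol(L-tv)\,dt.$$
Fix a maximal torus $T\subset\Aut(X)$, let $\ft$ be the real span of its cocharacters, and let $\Val^T\subset\Val$ be the set of $T$-invariant valuations.
The {\it twist} $v_\xi$ of $v\in\Val^T$ by $\xi\in\ft$ is defined by $v_\xi(f)=v(f)+\langle\chi,\xi\rangle$ for rational functions $f$ of weight $\chi$.
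Twists of the trivial valuation are said to be of {\it product type}, and we set $\|v\|=\inf_\xi A(v_\xi)$.
The Futaki type invariant of $\bL$ is a rational vector $\Fut(\bL)\in\ft^*$ (see Section \ref{compactness}).

\begin{theorem}{\rm \cite[Theorem 1.1]{FH}}\label{FH}
A rational decomposition $\bL$ admits a coupled K\"ahler-Einstein metric if and only if $\Fut(\bL)=0$ and there exists $\e>0$ such that $\beta_\bL(v)\geq\e\|v\|$ for all $v\in\Val^T$.
\end{theorem}

To apply this theorem to a manifold, one has to find a decomposition which works for all valuations simultaneously.
If there is none, it produces a destabilizing valuation for each decomposition, and says nothing about how these valuations are related.
Our main result is that the two quantifiers can be exchanged.

\begin{theorem}\label{main}
For a Fano manifold $X$ the following are equivalent.
\begin{enumerate}
\item Some rational decomposition admits a coupled K\"ahler-Einstein metric.
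\item The set $\mathcal{D}$ of rational decompositions with $\Fut(\bL)=0$ is non-empty, and for every $v\in\Val^T$ which is not of product type there exists $\bL\in\mathcal{D}$, depending on $v$, such that $\beta_\bL(v)>0$.
\end{enumerate}
\end{theorem}

In particular, non-existence is always explained by one valuation.

\begin{corollary}\label{Cor}
If a Fano manifold $X$ admits no coupled K\"ahler-Einstein metric, then there exists a non-trivial $v\in\Val^T$ such that $\beta_\bL(v)\leq0$ for all rational decompositions $\bL$.
If $\Aut(X)$ is finite, the converse also holds.
\end{corollary}

For example, suppose that each point of $X$ has a rational decomposition for which $\beta$ is positive on the non-trivial valuations whose center contains that point.
Then $X$ admits a coupled K\"ahler-Einstein metric.
This does not follow by averaging the decompositions, since each of them may be very unstable at other points.

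Next we consider low dimensions.
A del Pezzo surface with reductive automorphism group is K\"ahler-Einstein, so the first open case is $n=3$.
Smooth Fano threefolds form $105$ families, for which we use the Mori-Mukai numbering.
By the solution of the Calabi problem \cite[Main Theorem]{ACC}, a general member is K\"ahler-Einstein except in the following $27$ families:
\begin{equation}\label{list}
\begin{gathered}
2.23,\ 2.26,\ 2.28,\ 2.30,\ 2.31,\ 2.33,\ 2.35,\ 2.36,\ 3.14,\\
3.16,\ 3.18,\ 3.21,\ 3.22,\ 3.23,\ 3.24,\ 3.26,\ 3.28,\ 3.29,\\
3.30,\ 3.31,\ 4.5,\ 4.8,\ 4.9,\ 4.10,\ 4.11,\ 4.12,\ 5.2.
\end{gathered}
\end{equation}

\begin{theorem}\label{Thm2}
A smooth Fano threefold in one of the families \eqref{list} admits a coupled K\"ahler-Einstein metric if and only if it belongs to family $3.14$, $4.5$ or $5.2$.
Hence a general member admits a coupled K\"ahler-Einstein metric for exactly $81$ of the $105$ families.
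\end{theorem}

All members of these three families are K-unstable, so they answer Hultgren's question in the lowest possible dimension.
Family $3.14$ consists of the blow-ups of $\PP^3$ along a smooth plane cubic and a point outside the plane.
It has non-trivial moduli and one-dimensional automorphism groups.
Family $5.2$ is the toric threefold $\mathcal{F}_2$.
Yotsutani \cite{Yot} states a non-existence result for decompositions on $\mathcal{F}_2$ set up from its projection to $\PP^1$, and suggests that Hultgren's fourfold is the only toric example with $N=2$ and $n\leq4$.
Non-existence does not extend to all decompositions on $\mathcal{F}_2$, even for $N=2$ (Remark \ref{polytopes}).

Theorem \ref{Thm2} and the converse in Corollary \ref{Cor} allow real decompositions.
Theorem \ref{main} is restricted to rational ones because Theorem \ref{FH} is.
We do not treat the special non-K\"ahler-Einstein members of the other $78$ families.

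Theorem \ref{main} is a minimax theorem in the spirit of Fan \cite{Fan}.
The key point is that any two valuations have a ``sum'' along which $\beta_\bL$ is subadditive for all $\bL$ at once.
This is modeled on the convexity of the Ding functional \cite{Ber} in its algebraic form, due to Xu-Zhuang \cite{XZ} and Blum-Liu-Xu-Zhuang \cite{BLXZ}, and it uses a summation formula from \cite{XZ}.
We also need the equality case, and a compactness argument which adapts the generic limits of de Fernex-Musta\c{t}\u{a} \cite{dFM} and Blum-Jonsson \cite{BJ}.

The rest of the paper has three parts.
In Section \ref{compactness}, condition (2) of Theorem \ref{main} is reduced to finitely many decompositions.
In Section \ref{convexity}, the subadditivity is established, and Theorem \ref{main} and Corollary \ref{Cor} are proved.
Section \ref{threefolds} contains the proof of Theorem \ref{Thm2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
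\section{Compactness for valuations}\label{compactness}

We first recall some facts from \cite{JM, BJ}.
The log discrepancy is given by
\begin{equation}\label{defA}
A(v)=\sup_{(X',D)}\sum_jv(D_j)A(\ord_{D_j}),
\end{equation}
where $(X',D=\sum_jD_j)$ runs over projective log smooth models of $X$.
It is lower semicontinuous for pointwise convergence of valuations.
For an ample $L$ there is a constant $C_L$ such that
\begin{equation}\label{Izumi}
0\leq v(s)\leq C_L\,m\,A(v)\quad\text{for}\quad 0\neq s\in H^0(mL).
\end{equation}
Hence the sets $\{A\leq C\}\subset\Val$ are compact.
Here and below $m$ is taken so that $mL$ is a line bundle.
A basis $(e_j)$ of $H^0(mL)$ is {\it orthogonal} for $v$ if $v(\sum c_je_j)=\min_{c_j\neq0}v(e_j)$.
Orthogonal bases maximize the mean of $v(e_j)/m$, and this maximum converges to $S_L(v)$ as $m\to\infty$.

Next we recall the formulas for twists from \cite[Section 2]{FH}.
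For a $T$-linearized ample $L$, let $\bc(L)\in\ft^*$ be the barycenter of its Duistermaat-Heckman measure, which is rational.
We give $-K_X$ its canonical linearization, linearize the $L_i$ compatibly, and define $\Fut(\bL)=\sum_i\bc(L_i)$.
For $v\in\Val^T$ put $\theta_\xi(v)=A(v_\xi)-A(v)$. Then
\begin{gather}
v_\xi(s)=v(s)+\langle\chi,\xi\rangle+m\theta_\xi(v)\quad\text{for $s\in H^0(-mK_X)$ of weight $\chi$},\label{theta}\\
\beta_\bL(v_\xi)=\beta_\bL(v)-\langle\Fut(\bL),\xi\rangle.\label{twist}
\end{gather}
An element of $\Val^T$ is determined up to twist by its restriction to $\C(X)^T$, and it is of product type if and only if this restriction is trivial.
By \eqref{Izumi}, this is also equivalent to $\|v\|=0$.

\begin{remark}
In \cite{FH} the inequality in Theorem \ref{FH} is written as
$$\inf_v\sup_\xi\frac{A(v_\xi)}{\sum_iS_{L_i}(v_\xi)}>1,$$
where $v\in\Val^T$ is not of product type.
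When $\Fut(\bL)=0$ the two forms agree by \eqref{twist}.
The metric in \cite{FH} is invariant under the compact torus of $T$. This can be arranged by an automorphism, by the Matsushima type theorem \cite{HWN, FZ}.
For toric $X$ the inequality is vacuous, and the statement is Hultgren's theorem \cite{Hul}.
\end{remark}

The function $S_L$ is not continuous on $\{A\leq C\}$, so we need another kind of limit.
In the rest of the paper, limits in the index $k$ are taken along a fixed non-principal ultrafilter $\mathcal{U}$ on $\mathbb{N}$.

\begin{lemma}\label{limit}
Let $v_k\in\Val^T$ be a sequence with $A(v_k)$ bounded.
Then there exists $v\in\Val^T$ such that
$$A(v)\leq\lim A(v_k),\qquad S_L(v)=\lim S_L(v_k),\qquad\theta_\xi(v)=\lim\theta_\xi(v_k)$$
for all ample $\Q$-line bundles $L$ and all $\xi\in\ft$.
\end{lemma}

\begin{proof}
Choose a countable algebraically closed field $K\subset\C$ over which $X$, the $T$-action and all line bundles are defined.
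The ultrapower $\C^{\mathbb{N}}/\mathcal{U}$ is algebraically closed and has the cardinality of the continuum, so it is isomorphic to $\C$ over $K$.
Fix an isomorphism.
Then every complex point of a $K$-variety is represented by a sequence of complex points. It lies in a constructible set defined over $K$ if and only if $\mathcal{U}$-almost all terms do.
In particular a section $s\in H^0(mL)$ is represented by sections $s_k\in H^0(mL)$, and a rational function $f$ by rational functions $f_k$, compatibly with sums and products.

Define $v(f)=\lim v_k(f_k)$.
This is finite for $f\neq0$ by \eqref{Izumi}, so $v$ is a valuation.
If $mL$ is base point free and $(\sigma_j)$ is a basis of $H^0(mL)$ defined over $K$, then $v(s)=\max_jv(s/\sigma_j)$.
Thus $v(s)=\lim v_k(s_k)$.
Weight decompositions are defined over $K$, so $v(\sum s_\chi)=\min v(s_\chi)$, that is, $v$ is $T$-invariant.

A log smooth model $(X',D)$ is a fiber of a family of such models over a $K$-variety.
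It is therefore represented by models $(X'_k,D_k)$ with the same discrepancies.
Write $D_j$ as a difference of two very ample divisors.
This expresses $v(D_j)$ as a difference of two minima of $v$ over finite sets of rational functions, so $v(D_j)=\lim v_k(D_{j,k})$.
Now \eqref{defA} gives $A(v)\leq\lim A(v_k)$.

If $-mK_X$ is base point free and $(\sigma_j)$ is a basis over $K$ of weights $\chi_j$, then $\min_jv_\xi(\sigma_j)=0$.
By \eqref{theta} we have $m\theta_\xi(v)=-\min_j(v(\sigma_j)+\langle\chi_j,\xi\rangle)$, and similarly for $v_k$.
This gives the convergence of $\theta_\xi$.

For the assertion on $S_L$ we may assume that $L$ is very ample.
For a subspace $W\subset H^0(mL)$, let $\vol(W)$ be the top self-intersection of the moving part of $|W|$ on a resolution of its base ideal. Set
$$\tilde S_m(u)=\frac{1}{m^nL^n}\int_0^\infty\vol\bigl(\{s\in H^0(mL)\mid u(s)\geq mt\}\bigr)\,dt.$$
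The uniform Fujita approximation \cite[Theorem 5.3]{BJ} states that
$$0\leq S_L(u)-\tilde S_m(u)\leq CA(u)/m$$
for all $u\in\Val$, with $C$ independent of $u$ and $m$.
It thus suffices to show $\tilde S_m(v)=\lim\tilde S_m(v_k)$.
Take bases $(e_{j,k})_j$ orthogonal for $v_k$ and ordered by decreasing value.
They represent a basis $(e_j)$ which is orthogonal for $v$, with $v(e_j)=\lim v_k(e_{j,k})$.
The function $\vol(W)$ on each Grassmannian is constructible over $K$.
Hence the flags of $(e_j)$ and $(e_{j,k})_j$ have the same volumes for almost all $k$, and the assertion follows.
\end{proof}

\begin{proposition}\label{finite}
Assume condition {\rm (2)} of Theorem \ref{main}.
Then there exist $\bL^1,\dots,\bL^r\in\mathcal{D}$ and $\e>0$ such that
$$\max_{1\leq j\leq r}\beta_{\bL^j}(v)\geq\e\|v\|\quad\text{for all}\quad v\in\Val^T.$$
\end{proposition}

\begin{proof}
Enumerate the countable set $\mathcal{D}$ as $\bL^1,\bL^2,\dots$.
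If the statement fails, there are $v_k\in\Val^T$ with $\beta_{\bL^j}(v_k)<\|v_k\|/k$ for $j\leq k$.
They are not of product type, since otherwise both sides would vanish.
After twisting and rescaling we may assume $A(v_k)=1$ and $\|v_k\|\geq1/2$.
The valuation $v$ of Lemma \ref{limit} satisfies
$$\beta_{\bL^j}(v)\leq A(v)-1\leq0\quad\text{for all }j.$$
By assumption $v$ is of product type.
Then $\beta_{\bL^j}(v)=0$, and so $A(v)=1$.
Choose $\xi$ such that $v_\xi$ is trivial.
Then $\theta_\xi(v)=-1$, and $A((v_k)_\xi)=1+\theta_\xi(v_k)$ tends to $0$.
This contradicts $\|v_k\|\geq1/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convexity and the exchange of quantifiers}\label{convexity}

In this section we deduce Theorem \ref{main} from the following.

\begin{proposition}\label{sum}
For any $v_0,v_1\in\Val^T$ there exists $w\in\Val^T$ such that
\begin{equation}\label{subadd}
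\beta_\bL(w)\leq\beta_\bL(v_0)+\beta_\bL(v_1)
\end{equation}
for all rational decompositions $\bL$.
Moreover, if this $w$ is of product type and equality holds for some $\bL$, then $v_0$ and $v_1$ are of product type.
\end{proposition}

We first construct $w$.
For an ample $L$ and a non-zero $s\in H^0(mL)$, define
$$\lambda(s)=\max\Bigl\{\min_l\bigl(v_0(s_l)+v_1(s_l)\bigr)\Bigm| s=\sum_ls_l\Bigr\}.$$
Two filtrations of a vector space can be split simultaneously, so $H^0(mL)$ has a basis $(e_j)$ of weight vectors which is orthogonal for both $v_0$ and $v_1$.
If $e_j$ occurs in $s=\sum_ls_l$, then it occurs in some $s_l$. Hence
\begin{equation}\label{diag}
\lambda\Bigl(\sum_jc_je_j\Bigr)=\min_{c_j\neq0}\bigl(v_0(e_j)+v_1(e_j)\bigr).
\end{equation}
Clearly $\lambda(ss')\geq\lambda(s)+\lambda(s')$, also for sections of different line bundles.
For $u\in\Val$ put
$$\phi_L(u)=\sup_m\ \sup_{0\neq s\in H^0(mL)}\frac{\lambda(s)-u(s)}{m},\qquad\phi=\phi_{-K_X}.$$
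By \eqref{diag} it is enough to let $s$ run over the $e_j$.
The function $\phi_L$ is finite, non-negative, lower semicontinuous and $T$-invariant.
Multiplying powers of sections, we obtain
\begin{equation}\label{super}
\sum_i\phi_{L_i}(u)\leq\phi(u)
\end{equation}
for every rational decomposition.

The minimizers of $A+\phi$ on $\Val$ form a non-empty compact set preserved by $T$.
Let $w'$ be a minimizer, and put $w(s)=\min_\chi w'(s_\chi)$, where the $s_\chi$ are the weight components of $s$.
For each $s$ we have $w'(\tau\cdot s)=w(s)$ for all $\tau$ in a Zariski dense open subset of $T$.
Thus $w$ lies in the closure of the orbit of $w'$, and it is a $T$-invariant minimizer.
Note that no decomposition was used to define $w$.

\begin{lemma}\label{key}
Let $m\geq0$ and $0\neq s\in H^0(-mK_X)$. Then
$$\lambda(s)+A(v_0)+A(v_1)\geq\kappa(s):=\inf_{u\in\Val}\bigl(u(s)+A(u)+(m+1)\phi(u)\bigr).$$
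\end{lemma}

\begin{proof}
Let $R=\bigoplus_mR_m$ with $R_m=H^0(-mK_X)$, and let $Y=\operatorname{Spec}R$.
The total space $\hat Y$ of $K_X$ is a crepant resolution of $Y$.
Hence $Y$ is klt, and log discrepancies and multiplier ideals on $Y$ can be computed on $\hat Y$.
The valuations $\hat v_i(\sum_ls_l)=\min_l(v_i(s_l)+l)$, where $s_l\in R_l$, have log discrepancies $A(v_i)+1$.
Define graded sequences of ideals of $R$ by
$$\mathfrak{a}_p=\{\hat v_0\geq p\},\qquad\mathfrak{b}_p=\{\hat v_1\geq p\},\qquad\mathfrak{c}_p=\sum_{i+j=p}\mathfrak{a}_i\cap\mathfrak{b}_j.$$
The summation formula of Xu-Zhuang \cite[Lemma 3.12]{XZ} states that
\begin{equation}\label{XZ}
\cJ(\mathfrak{c}_\bullet^t)\subset\sum_{a+b=t}\cJ(\mathfrak{a}_\bullet^a)\cap\cJ(\mathfrak{b}_\bullet^b)\quad\text{for}\quad t>0.
\end{equation}

Let $\hat u$ be a valuation centered on $\hat Y$, with finite log discrepancy and $\hat u(\mathfrak{c}_\bullet)=1$.
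Let $u$ be its restriction to $\C(X)$, and let $\sigma$ be its value on the zero section.
Then $\hat u(e)=u(e)+l\sigma$ for $e\in R_l$.
Applying \eqref{defA} to models of $\hat Y$ pulled back from $X$, with the zero section added to the boundary, we get $A(\hat u)\geq A(u)+\sigma$.
Since $e^p\in\mathfrak{a}_{\lfloor p\hat v_0(e)\rfloor}\cap\mathfrak{b}_{\lfloor p\hat v_1(e)\rfloor}$ for all $p$, we have
$$u(e)+l\sigma\geq v_0(e)+v_1(e)+2l.$$
Therefore $\sigma\geq\phi(u)+2$, and
$$A(\hat u)+\hat u(s)\geq A(u)+u(s)+(m+1)\sigma\geq\kappa(s)+2(m+1).$$
By the valuative description of asymptotic multiplier ideals \cite[Section 6]{JM}, the infimum of the left hand side over all such $\hat u$ is the supremum of those $t$ with $s\in\cJ(\mathfrak{c}_\bullet^t)$.
Thus $s\in\cJ(\mathfrak{c}_\bullet^t)$ for $0<t<\kappa(s)+2(m+1)$.

By \eqref{XZ}, $s$ is a sum of elements $f$, each satisfying
$$\hat v_0(f)\geq a-A(v_0)-1\quad\text{and}\quad\hat v_1(f)\geq b-A(v_1)-1$$
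for some $a+b=t$.
Taking components of degree $m$, we obtain $\lambda(s)\geq t-2(m+1)-A(v_0)-A(v_1)$.
Letting $t$ increase to its upper bound proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sum}]
Lemma \ref{key} with $m=0$ and $s=1$ gives
\begin{equation}\label{ineqA}
A(w)+\phi(w)\leq A(v_0)+A(v_1).
\end{equation}
On $H^0(mL)$ we have $\lambda(e_j)\leq w(e_j)+m\phi_L(w)$.
Taking the mean over $j$ and letting $m\to\infty$, we get
\begin{equation}\label{ineqS}
S_L(v_0)+S_L(v_1)\leq S_L(w)+\phi_L(w).
\end{equation}
Now \eqref{subadd} follows from \eqref{super}, \eqref{ineqA} and \eqref{ineqS}.

Suppose that $w$ is of product type and that equality holds for $\bL$.
Then \eqref{ineqA} is an equality, and so are \eqref{super} for $u=w$ and \eqref{ineqS} for each $L_i$.
The valuation $w$ is constant on the non-zero elements of each weight space.
In particular the bases $(e_j)$ are orthogonal for $w$ as well.
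Fix $u\in\Val$, and for $0\neq s\in H^0(mL)$ put
$$g(s)=u(s)+m\phi_L(u)-w(s)-m\phi_L(w).$$

We first claim that $g\geq0$ when $L=L_i$.
The numbers $d_j=w(e_j)+m\phi_L(w)-\lambda(e_j)$ are non-negative, and their mean is $o(m)$.
For any $\delta>0$, the span $W_m$ of the $e_j$ with $d_j\leq\delta m$ therefore has codimension $o(m^n)$.
Every non-zero $f\in W_m$ satisfies
$$g(f)\geq\lambda(f)-w(f)-m\phi_L(w)\geq-\delta m.$$
Suppose $g(s)<0$ for some $s\in H^0(lL)$.
By \eqref{Izumi} there is a constant $C$ such that $g\leq Cq$ on $H^0(qlL)\setminus\{0\}$ for all $q$.
Choose $p$ with $pg(s)+C\leq-1$, and put $m=(p+1)ql$.
Since $g$ is additive on products, $g\leq-q$ on the non-zero elements of $s^{pq}H^0(qlL)\subset H^0(mL)$.
If $\delta<1/((p+1)l)$, this subspace meets $W_m$ only in $0$.
Its dimension grows like $m^n$ as $q\to\infty$, a contradiction.

Next, $g(s)\geq0$ for every weight vector $s\in R_m$.
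Indeed, for $p$ large and divisible the multiplication $\bigotimes_iH^0(pmL_i)\to R_{pm}$ is surjective.
So $s^p$ is a sum of products $s_1\cdots s_N$ of the same weight as $s^p$, and these have the same value of $w$ as $s^p$.
By \eqref{super} for $u$, and its equality for $w$, each product satisfies $g(s_1\cdots s_N)\geq\sum_ig(s_i)\geq0$.
Hence $pg(s)=g(s^p)\geq0$.

Since $u$ was arbitrary and $w$ minimizes $A+\phi$, a weight vector $s\in R_m$ satisfies
$$\kappa(s)\geq w(s)+m\phi(w)+A(w)+\phi(w).$$
Lemma \ref{key} and the equality in \eqref{ineqA} give $\lambda(s)\geq w(s)+m\phi(w)$.
The opposite inequality holds by definition.
Thus on the non-zero elements of each weight space $R_{m,\chi}$ the function $\lambda$ is a constant $\ell(m,\chi)$, and $\ell$ is additive.
By \eqref{diag}, the space
$$R_{m,\chi,x}=\{s\in R_{m,\chi}\mid v_0(s)\geq x,\ v_1(s)\geq\ell(m,\chi)-x\}$$
is spanned by those $e_j\in R_{m,\chi}$ with $v_0(e_j)=x$.
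These spaces therefore define a grading of the ring $R$.

As $R$ is finitely generated, the degrees generate a lattice, and the grading comes from the action of a torus $T'$.
The image of $T'$ in $\Aut(X)$ contains $T$, so it equals $T$ by maximality.
Hence $T'$ fixes the quotient of any two non-zero elements of $R_{m,\chi}$.
This means that only one value of $x$ occurs for each $(m,\chi)$.
Every element of $\C(X)^T\setminus\{0\}$ is such a quotient, so $v_0$ and $v_1$ are trivial on $\C(X)^T$.
They are therefore of product type.
\end{proof}

Given rational decompositions $\bL^1,\dots,\bL^r$ and positive rational numbers $t_j$ with sum $1$, the tuple $(t_jL^j_i)_{i,j}$ is again a rational decomposition.
We call it a {\it mixture} of the $\bL^j$.
Since $S_L$ and $\bc(L)$ are homogeneous of degree one in $L$, its invariants are $\sum_jt_j\beta_{\bL^j}$ and $\sum_jt_j\Fut(\bL^j)$.

\begin{proof}[Proof of Theorem \ref{main}]
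By Theorem \ref{FH}, (1) implies (2).
Assume (2), and take $\bL^1,\dots,\bL^r$ and $\e$ as in Proposition \ref{finite}.
Write $b(v)=(\beta_{\bL^j}(v))_{j=1}^r$. This vector is unchanged by twists. Consider
$$\mathcal{C}=\{y\in\R^r\mid b(v)\leq y\text{ for some }v\in\Val^T\},$$
where the inequality is componentwise.
By Proposition \ref{sum}, $\mathcal{C}$ is a convex cone. It contains $\R^r_{\geq0}$.

The cone $\mathcal{C}$ is closed.
Indeed, if $b(v_k)\leq y_k$ and $y_k\to y$, then $\|v_k\|$ is bounded by Proposition \ref{finite}.
After twisting, $A(v_k)$ is bounded, and Lemma \ref{limit} gives $v$ with $b(v)\leq y$.

The cone $\mathcal{C}$ contains no line.
Indeed, suppose $b(v_0)\leq y$ and $b(v_1)\leq-y$.
The valuation $w$ of Proposition \ref{sum} satisfies $b(w)\leq b(v_0)+b(v_1)\leq0$.
By Proposition \ref{finite} it is of product type.
Then $b(w)=0$, so equality holds in \eqref{subadd}.
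Hence $v_0$ and $v_1$ are of product type, $b(v_0)=b(v_1)=0$, and $y=0$.

It follows that the dual cone of $\mathcal{C}$ has non-empty interior.
Take a rational interior point $t$.
Then $\langle t,y\rangle\geq c|y|$ on $\mathcal{C}$ for some $c>0$.
In particular all $t_j$ are positive, and we may assume $\sum_jt_j=1$.
The corresponding mixture $\bL$ satisfies $\Fut(\bL)=0$ and
$$\beta_\bL(v)=\langle t,b(v)\rangle\geq c|b(v)|\geq c\e\|v\|$$
for all $v\in\Val^T$.
By Theorem \ref{FH}, it admits a coupled K\"ahler-Einstein metric.
\end{proof}

To pass from real to rational decompositions we use Nakamura's deformation theorem \cite[Theorem 1.2]{Nak}.
It states that a coupled K\"ahler-Einstein metric deforms to every sufficiently close decomposition whose Futaki type invariant vanishes on a certain holomorphic vector field.
Since $H^2(X,\R)=H^{1,1}(X,\R)$, rational decompositions are dense, and we obtain the following.

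\begin{lemma}\label{rational}
Suppose that the Futaki type invariant of every real decomposition vanishes, as is the case when $\Aut(X)$ is finite.
If $X$ admits a coupled K\"ahler-Einstein metric, then it admits one for a rational decomposition.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{Cor}]
Suppose that $X$ admits no coupled K\"ahler-Einstein metric.
The vectors $\Fut(\bL)$ are rational.
Hence a convex combination of them which vanishes can be approximated by vanishing convex combinations with rational coefficients, and these come from mixtures.

If $\mathcal{D}$ is empty, then $0$ is not in the convex hull of these vectors.
So there is $\xi\neq0$ with $\langle\Fut(\bL),\xi\rangle\geq0$ for all $\bL$.
By \eqref{twist}, the twist of the trivial valuation by $\xi$ has the required property.

Otherwise Theorem \ref{main} gives $v\in\Val^T$, not of product type, with $\beta_\bL(v)\leq0$ for all $\bL\in\mathcal{D}$.
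As $\bL$ runs over all rational decompositions, the convex hull of the points $(\Fut(\bL),\beta_\bL(v))$ is then disjoint from the ray $\{0\}\times\R_{>0}$.
By separation there is $(\xi,c)\neq0$ with $c\geq0$ such that
$$c\beta_\bL(v)-\langle\Fut(\bL),\xi\rangle\leq0\quad\text{for all }\bL.$$
By \eqref{twist}, the non-trivial valuation $(cv)_\xi$ has the required property.

The converse for finite $\Aut(X)$ follows from Lemma \ref{rational} and Theorem \ref{FH}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coupled K\"ahler-Einstein metrics on Fano threefolds}\label{threefolds}

In this section we prove Theorem \ref{Thm2}.
By Cheltsov-Przyjalkowski-Shramov \cite{CPS}, every smooth member of a family in \eqref{list} other than $2.23$, $2.26$, $3.14$, $4.5$ and $5.2$ has non-reductive automorphism group.
Such a threefold admits no coupled K\"ahler-Einstein metric.
The five remaining families are treated in Propositions \ref{exist} and \ref{nonexist}.

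Families $3.14$, $4.5$ and $5.2$ consist of conic bundles with a fiberwise $\C^*$-action.
We reduce the problem to the base, as was done for K\"ahler-Einstein metrics on similar conic bundles in \cite{CD}, and for K\"ahler-Ricci solitons on family $3.14$ in \cite{MW}.
Let $M_\pm$ be line bundles on a surface $V$, and let $B=\{f=0\}\in|M_++M_-|$ be a smooth curve, as in the following table.
Here $p,q$ are the affine coordinates of $\PP^1\times\PP^1$.
$$
\begin{array}{c|c|c|c|c}
\text{family}&V&M_-&M_+&B\\ \hline
3.14&\PP^2&\cO(1)&\cO(2)&\text{a smooth cubic}\\
4.5&\PP^1\times\PP^1&\cO(0,1)&\cO(1,1)&\{p=q^2\}\\
5.2&\PP^1\times\PP^1&\cO(1,1)&\cO(-1,1)&\{q=0\}\cup\{q=\infty\}
\end{array}
$$
Define $\pi:X\to V$ by
$$X=\{xy=fz^2\}\subset\operatorname{Proj}_V\operatorname{Sym}\bigl(M_-^{-1}x\oplus M_+^{-1}y\oplus\cO_Vz\bigr).$$
This is the blow-up of $\PP(\cO\oplus M_-)$ along the copy of $B$ in the section with normal bundle $M_-$.
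The first row thus gives the blow-ups of $\PP^3$ described in the introduction.
The second gives the blow-up of $\PP^1\times\PP^2$ along disjoint curves of bidegrees $(1,0)$ and $(2,1)$.
The third gives the non-trivial toric Fano bundle of sextic del Pezzo surfaces over $\PP^1$.
These are all the smooth members of the three families.

The sections $D_-=\{y=z=0\}$ and $D_+=\{x=z=0\}$ have normal bundles $-M_-$ and $-M_+$.
For a $\Q$-line bundle $H$ on $V$ and rational $a,b\geq0$, put
$$L(H,a,b)=\pi^*H+aD_-+bD_+,\qquad H_t=H-t_-M_--t_+M_+,$$
where $t_\pm=\max(\pm t,0)$.
By adjunction $-K_X=L(-K_V,1,1)$.

Let $G=\C^*$ act so that $x/z$ and $y/z$ have weights $-1$ and $1$.
The cone of curves is generated by $G$-invariant curves.
These lie in $D_\pm$, in $\{x=y=0\}\cong B$, or in fibers of $\pi$.
Hence $L=L(H,a,b)$ is nef if $H_{-a}$, $H_0$ and $H_b$ are nef.
Its weight decomposition is
\begin{equation}\label{weights}
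H^0(X,mL)=\bigoplus_{j=-ma}^{mb}H^0(V,mH_{j/m})\,(x/z)^{j_-}(y/z)^{j_+}.
\end{equation}
We linearize $L$ so that the $j$-th summand has weight $j$.
For $-K_X$ this is the canonical linearization, because $d\log(x/z)$ is invariant.
For ample $L$, the Duistermaat-Heckman measure of $G$ and its barycenter are therefore
$$d\nu_L=\frac{H_t^2\,dt}{\int_{-a}^bH_t^2\,dt}\quad\text{on }[-a,b],\qquad\bc_G(L)=\int t\,d\nu_L.$$
We use the same formulas for nef and big $L$.

Let $T$ be a maximal torus containing $G$.
It descends to $V$, and $T/G$ is a maximal torus of $\Aut(V,B)$.
So $T$ has dimension $1$, $2$ and $3$ in the three cases.

\begin{lemma}\label{balance}
In each case there is a rational decomposition $\bL$ into three classes of the form $L(H,a,b)$ with $\Fut(\bL)=0$.
\end{lemma}

\begin{proof}
Write $-K_X=L'+L''$ with the following nef classes.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
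&L'&L''\\ \hline
3.14&L(\cO(1),1,\frac12)&L(\cO(2),0,\frac12)\\
4.5&L(\cO(1,1),1,\frac12)&L(\cO(1,1),0,\frac12)\\
5.2&L(\cO(\frac34,1),\frac12,0)&L(\cO(\frac54,1),\frac12,1)
\end{array}
$$
Integrating the piecewise quadratic densities $H_t^2$ gives these values.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&\bc_G(-K_X)&\bc_G(L')&\bc_G(L'')&\bc_G(L')+\bc_G(L'')\\ \hline
3.14&-\frac{15}{128}&-\frac18&\frac{11}{56}&\frac1{14}\\
4.5&-\frac5{64}&-\frac{21}{152}&\frac{11}{56}&\frac{31}{532}\\
5.2&\frac5{36}&-\frac7{38}&\frac{41}{226}&-\frac6{2147}
\end{array}
$$
In each row the first and last values have opposite signs.
Replace $L'$ by $(1-\delta)L'-\frac\delta2K_X$, and similarly for $L''$, with a small rational $\delta>0$.
The classes become ample and the signs do not change.
Hence there is a rational $\tau\in(0,1)$ such that, for $\bL=(\tau L',\tau L'',-(1-\tau)K_X)$, the vector $\Fut(\bL)$ vanishes on $G$.

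This finishes the case $3.14$.
In the other two cases the involution $(p,q)\mapsto(1/p,1/q)$ lifts to an automorphism of $X$.
The lift fixes every class $L(H,a,b)$, normalizes $T$, and acts on $T/G$ by inversion.
So $\Fut(\bL)$, which factors through $T/G$, equals its own negative.
\end{proof}

\begin{proposition}\label{exist}
The decomposition $\bL$ of Lemma \ref{balance} admits a coupled K\"ahler-Einstein metric.
\end{proposition}

\begin{proof}
It suffices to show $\beta_\bL(v)>0$ for every $v\in\Val^T$ which is not of product type.
Indeed, the proof of Proposition \ref{finite} then applies with $\{\bL\}$ in place of $\mathcal{D}$, and Theorem \ref{FH} gives the metric.
For the toric threefold $5.2$ there is no such $v$, so we consider the other two cases.

By \eqref{twist} we are free to twist $v$.
Let $u$ be its restriction to $\C(V)$.
The open set $\{xz\neq0\}$ is a $\C^*$-bundle over $V$.
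After a twist in the direction of $G$, we may assume that $v(\sum_jh_j(x/z)^j)=\min_ju(h_j)$ in a trivialization near the center of $u$.
Then $A(v)=A_V(u)$ and $v(y/z)=u(B)$.
On the $j$-th summand of \eqref{weights} we thus have $v=u+j_+u(B)$.
Computing volumes by slicing Okounkov bodies according to the weight \cite[Section 4]{LM}, we get
$$S_L(v)=\int\bigl(S_{H_t}(u)+t_+u(B)\bigr)\,d\nu_L.$$

Let $H_{i,t}$ and $\nu_i$ be the data of the $i$-th class of $\bL$.
Since $\Fut(\bL)=0$,
$$c:=\sum_i\int t_+\,d\nu_i=\sum_i\int t_-\,d\nu_i>0.$$
It follows that
\begin{gather}
\sum_i\int H_{i,t}\,d\nu_i=-K_V-cB,\label{mean}\\
\beta_\bL(v)=A_V(u)-c\,u(B)-\sum_i\int S_{H_{i,t}}(u)\,d\nu_i.\label{base}
\end{gather}
The left hand side of \eqref{mean} is ample, so $c<1$ in both cases.

For family $3.14$ the valuation $u$ is non-trivial, and $S_H(u)$ is linear in $H$.
As $B\sim-K_V$, we obtain
$$\beta_\bL(v)=(1-c)\bigl(A_V(u)-S_{-K_V}(u)\bigr)+c\bigl(A_V(u)-u(B)\bigr).$$
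The first term is non-negative since $\PP^2$ is K-semistable.
The second is non-negative since $B$ is smooth, and it vanishes only when $u$ is a multiple of $\ord_B$.
In that case the first term is positive, because $S_{-K_V}(\ord_B)=1/3$.

For family $4.5$ we have $\C(X)^T=\C(p/q^2)$.
Every non-trivial valuation of this field is a multiple of the order at a point.
After twisting and rescaling we may therefore assume $u=\ord_C$, where $C$ is $\{q=0\}$, $\{q=\infty\}$, or $\{p=\mu q^2\}$ with $\mu\in\C^*$.
Let $H=\cO(h_1,h_2)$ be ample, and note that the second component of \eqref{mean} is $2-2c$.
For the first two curves $S_H(u)=h_2/2$ and $u(B)=0$, so \eqref{base} gives $\beta_\bL(v)=c>0$.
The other curves have class $\cO(1,2)$.
Then $\vol(H-rC)\leq2h_1(h_2-2r)_+$, so $S_H(u)\leq h_2/4$.
Since $u(B)\leq1$, we get $\beta_\bL(v)\geq1-c-(1-c)/2>0$.
\end{proof}

\begin{remark}\label{polytopes}
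The case $\mathcal{F}_2$ can be checked directly, with $N=2$.
Put
$$\Delta(h,b)=\bigl\{(t,y_1,y_2)\bigm|-\tfrac12\leq t\leq b,\ \ 2|y_1|\leq h+t,\ \ 2|y_2|\leq1-|t|\bigr\}.$$
In suitable linear coordinates the anticanonical polytope is $2\Delta(1,\frac12)$.
For $0\leq r\leq1$ it is the Minkowski sum of $\Delta(1-\frac r4,\frac{1-r}2)$ and $\Delta(1+\frac r4,\frac{1+r}2)$, and these define K\"ahler classes when $r<1$.
The sum of their barycenters lies on the $t$-axis.
Its coordinate is $5/36$ at $r=0$ and $-6/2147$ at $r=1$.
So it vanishes for some $r\in(0,1)$, and Hultgren's theorem \cite{Hul} applies.
\end{remark}

In the last two families one divisor destabilizes every decomposition, as in Corollary \ref{Cor}.

\begin{proposition}\label{nonexist}
No smooth member of family $2.23$ or $2.26$ admits a coupled K\"ahler-Einstein metric.
\end{proposition}

\begin{proof}
Here $X$ is the blow-up of a smooth quadric $Q\subset\PP^4$ along a smooth curve $C$ contained in a hyperplane section.
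In family $2.23$ the curve is cut out on that section by a quadric, and in family $2.26$ it is a twisted cubic.
Let $H$ be the pull-back of the hyperplane class, $E$ the exceptional divisor, and $F\sim H-E$ the strict transform of the hyperplane section.

We use the automorphism groups computed in \cite{CPS}.
In family $2.23$ the group is finite.
In family $2.26$ it is non-reductive if the hyperplane section is singular, so we may assume that this section is smooth.
Then we can write
$$Q=\{x_0x_3-x_1x_2=x_4^2\},\qquad C=\overline{\{(1:\zeta:\zeta^2:\zeta^3:0)\}},$$
and $\Aut_0(X)=T=\C^*$ acts with weights $(-3,-1,1,3,0)$.
The involution $x_0\leftrightarrow x_3$, $x_1\leftrightarrow x_2$ inverts $T$ and acts trivially on $H^2(X,\R)$.
Hence all Futaki type invariants vanish.
The valuation $\ord_F$ is not of product type, since it is positive on the invariant function $x_4^2/(x_0x_3)$.
By Lemma \ref{rational} and Theorem \ref{FH}, in both families it suffices to prove $\beta_\bL(\ord_F)\leq0$ for every rational $\bL$.

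The nef cone is spanned by $H$ and $2H-E=H+F$.
For $0\leq s\leq1$ put $P(s)=(H+sF)^3$.
Then $P(0)=2$ and $P'(s)=3(H+sF)^2F$.
For $0\leq r\leq1$ we have $H-rF=(1-r)H+rE$, which has volume $2(1-r)^3$, and $H-rF$ is not big for $r\geq1$.
Thus $S_{H+sF}(\ord_F)=(\frac12+\int_0^sP(r)\,dr)/P(s)$, and integration by parts gives
$$\psi(s):=S_{H+sF}(\ord_F)-s=\frac{1}{P(s)}\Bigl(\frac12-\int_0^srP'(r)\,dr\Bigr).$$
Write $L_i=h_i(H+s_iF)$ with $h_i>0$ and $0<s_i<1$.
Since $-K_X=2H+F$, we have $\sum_ih_i=2$ and $\sum_ih_is_i=1$. Hence
$$\beta_\bL(\ord_F)=-\sum_ih_i\psi(s_i).$$

In family $2.23$ we have $F|_F=-H|_F$, so $P'(s)=6(1-s)^2$.
As $\int_0^16r(1-r)^2dr=1/2$, the function $\psi$ is positive on $(0,1)$, and $\beta_\bL(\ord_F)<0$.

In family $2.26$ we have $F\cong\PP^1\times\PP^1$ with $H|_F=\cO(1,1)$ and $F|_F=\cO(0,-1)$.
So $P(s)=2+6s-3s^2$ and $\psi(s)=(\frac12-3s^2+2s^3)/P(s)$.
A direct calculation shows
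$$\psi(s)+\frac6{17}\Bigl(s-\frac12\Bigr)=\frac{2(s-\frac12)^2(5+8s)}{17P(s)}\geq0.$$
Since $\sum_ih_i(s_i-\frac12)=0$, we get $\beta_\bL(\ord_F)\leq0$.
This proves the proposition, and with it Theorem \ref{Thm2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
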